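# A Short Proof of the Coding Theorem for Coded Packet Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Random linear coding carries a multicast connection through a lossy packet network at any rate below the minimum cut. Lun proved this for every finite field, for broadcast links, and for arbitrarily correlated traffic with average rates. His proof decomposes a flow into paths and takes fluid limits of queueing networks. We prove the same theorem in about a page, using only union bounds and the bounded convergence theorem.

Following Haeupler, we track the set of nodes that hold a packet not orthogonal to a fixed vector. Until it reaches the sink, this set is a cut, and it can grow fewer times than there are nodes. We fix the traffic, divide time into a fixed number of long intervals, and bound the probability that the set stands still in nearly all of them.

## 1 Introduction

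A basic question about a packet network is how fast it can deliver a message when its links lose packets. For one multicast connection the answer is simple. If every node stores what it hears and transmits random linear combinations of what it has stored, then each sink can be served at the rate of its minimum cut. This is the main theorem of Lun's thesis [10, Theorem 2.1], and it allows the thesis to treat coding and the choice of transmission rates as separate problems.

The proof in [10] is much less simple than the statement, for two reasons. First, the hypothesis concerns cuts while the argument concerns paths. The cut condition must be converted into a flow, and broadcast packets must be shared among the paths of that flow. Second, whether a packet is useful to its receiver depends on how far the sender is ahead, and this makes each path a network of queues.

In this paper, we work with cuts throughout. No flows, paths or queues appear, and a general network takes no more work than two links in tandem.

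### 1.1 Coded packet networks

Network coding goes back to Ahlswede et al. [1]. Random linear network codes are due to Ho et al. [9], and a packet implementation was given by Chou et al. [3]. Dana et al. [4] found the capacity of wireless erasure networks using a different code.

The theorem we consider was proved by Lun [10] and by Lun, Médard, Koetter and Effros [11]. The argument in [10] uses a max-flow/min-cut theorem for hypergraphs, a path decomposition, a random assignment of packets to paths, and a specially designed notion of innovative packet. It then takes a fluid limit through the oblique reflection mapping theorem and finishes with a rank estimate for random matrices.

Later analyses by Wu [13] and by Maymounkov et al. [12] study the connectivity of the transmission schedule. Along these lines, Haeupler, Kim and Médard [7] show that the scheme attains the minimum cut of the time-expanded network. Their reduction is short, but it rests on the theorem of [9], needs a large field, and leaves that minimum cut to be evaluated.

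The work closest to ours is Haeupler's *projection analysis* of gossip [5]. We take three things from it:

1. the notion of a node *knowing* a vector, with facts (a)–(c) below;
2. the union bound over all vectors;
3. the idea of counting failed rounds against a bounded number of successful ones.

Haeupler obtains sharp leading constants for some synchronous protocols, but his minimum-cut bound for asynchronous traffic holds up to a constant factor. The general formulation in [6] measures throughput by a tail probability averaged over the traffic, which can also lose a constant factor (see Section 2.2.3).

Two other ingredients have precedents. Rounds are grouped into windows of constant length in [8], again for bounds up to a constant factor. The random coding arguments of [1, 2, 4] treat the nodes that can distinguish two messages as a cut, and [1, 2] give up a bounded number of stages of a time-expanded network.

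Our contribution is to fix the traffic before taking the union bound and to use a fixed number of long intervals as the rounds. The probability of a failed round then has the minimum cut in its exponent, and the full theorem follows for every field size. We do not know of an earlier proof of the theorem by this route. None of the results cited above is assumed in it.

### 1.2 Network model

We use the model of [10]. The network is a finite directed hypergraph $(\mathcal N,\mathcal A)$ with $n=|\mathcal N|$ nodes, and it may have cycles. A packet injected by node $i$ on a hyperarc $(i,J)$ is received, without delay, by some possibly empty set of nodes $S\subset J$. Let $A_{iJS}(\tau)$ count the packets injected on $(i,J)$ by time $\tau$ and received by exactly $S$. The coding subgraph $z$ enters only through the average reception rates, which are assumed to exist:

$$
\lim_{\tau\to\infty}\frac{A_{iJS}(\tau)}{\tau}=z_{iJS}\qquad\text{almost surely.}
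$$

By the *traffic* we mean the record of all injection times, hyperarcs and receiving sets, with simultaneous injections listed in some order. It may have any correlations across links and across time. It is independent of the coding coefficients, as is implicit in [10] and explicit in [7]. Some such condition is necessary, since a link that inspected packets could erase all the useful ones.

For a source $s$ and a sink $t\ne s$, let $\mathcal Q(s,t)$ be the set of *cuts*, that is, sets $Q\subset\mathcal N$ with $s\in Q$ and $t\notin Q$. A packet *crosses* $Q$ if it is injected by a node in $Q$ and received by at least one node outside $Q$. Let $A_Q(\tau)$ count the packets that cross $Q$ by time $\tau$. It is a finite sum of the processes $A_{iJS}$, so

$$
\lim_{\tau\to\infty}\frac{A_Q(\tau)}{\tau}=z_Q:=\sum_{\substack{(i,J)\in\mathcal A\\ i\in Q}}\ \sum_{\substack{S\subset J\\ S\not\subset Q}} z_{iJS}\qquad\text{almost surely.}\tag{1}
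$$

The minimum cut for sink $t$ is

$$
C_t:=\min_{Q\in\mathcal Q(s,t)}z_Q .
$$

### 1.3 Outline

Section 2.1 recalls the coding scheme. Section 2.2 treats unicast and then multicast connections, and arrives at the coding theorem. The argument rests on one proposition, which is proved in Appendix 2.A at the end of that section. Section 3 concludes.

## 2 Network Coding

### 2.1 Coding scheme

Fix any finite field $\mathbb F_q$. Initially the source stores $K$ message packets $w_1,\dots,w_K\in\mathbb F_q^\lambda$, and the other nodes store nothing. Each node stores every packet it receives. At each injection, the sender transmits a linear combination of its stored packets, with fresh coefficients drawn independently and uniformly from $\mathbb F_q$.

Every packet therefore has the form $\sum_k\gamma_kw_k$. Its header carries the *global encoding vector* $\gamma\in\mathbb F_q^K$. A sink can decode once the global encoding vectors of its packets span $\mathbb F_q^K$. Decoding by time $\Delta$ corresponds to the rate $K/\Delta$.

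### 2.2 Coding theorems

No code can serve sink $t$ at a rate above $C_t$, by the usual cut argument. Given the traffic and the random choices of the code, everything held outside a cut $Q$ is determined by the contents of the packets that have crossed $Q$. So at time $\Delta$ the sink decodes at most $q^{\lambda A_Q(\Delta)}$ of the $q^{\lambda K}$ messages correctly. By (1), this is a vanishing fraction when $\Delta=K/r$ with $r>z_Q$ and $K\to\infty$.

We now show that the scheme achieves every rate below $C_t$.

#### 2.2.1 Unicast connections

Let $y\in\mathbb F_q^K$ be non-zero. As in [5], a node *knows* $y$ if it stores a packet whose global encoding vector satisfies $\gamma\cdot y:=\sum_k\gamma_ky_k\neq0$. We need three facts.

**(a)** *The source knows $y$, and a node that knows $y$ continues to know it.* The message packets have the unit vectors as their global encoding vectors, and stored packets are kept.

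**(b)** *A sink that cannot decode fails to know some non-zero $y$.* Its global encoding vectors are the rows of a matrix of rank less than $K$, which has a non-zero null vector.

**(c)** *Given the traffic and all earlier coefficients, a packet sent by a node that knows $y$ has $\gamma\cdot y=0$ with probability $1/q$.* If the node stores packets with vectors $\gamma^{(j)}$ and draws coefficients $\alpha_j$, then $\gamma\cdot y=\sum_j\alpha_j(\gamma^{(j)}\cdot y)$. Some $\gamma^{(j)}\cdot y$ is non-zero, so the sum is uniform on $\mathbb F_q$.

To see how these facts are used, consider informally two links in tandem, from node 1 through node 2 to node 3. At first only node 1 knows $y$, and each packet received on the first link fails to inform node 2 with probability $1/q$. Once node 2 knows $y$, the same holds for the second link and node 3. Both links deliver packets at rate at least $C_3$. For node 3 to remain uninformed until time $\Delta$, therefore, about $C_3\Delta$ packets must fail. This has probability about $q^{-C_3\Delta}$, and there are fewer than $q^K$ vectors $y$.

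The only complication is that the relevant link changes at a random moment. We handle it by dividing time into intervals and ignoring the interval in which the change occurs. In a general network the relevant cut changes fewer than $n$ times, and the same device gives the following bound.

**Proposition 1.** *Fix the traffic, and divide $(0,\Delta]$ into $L>n$ consecutive intervals, each open on the left and closed on the right. Suppose that in each interval every cut in $\mathcal Q(s,t)$ is crossed by at least $m$ packets. Then the probability that $t$ cannot decode at time $\Delta$ is at most*

$$
2^L\,q^{\,K-(L-n)m}.
$$

The proof is in Appendix 2.A. To apply the proposition, take any rate $0<r<C_t$, put $\Delta=K/r$, and fix an integer $L>n$ so large that

$$
\Bigl(1-\frac nL\Bigr)C_t>r. \tag{2}
$$

Use $L$ intervals of equal length, and let

$$
m_K:=\min_{Q\in\mathcal Q(s,t)}\ \min_{1\le l\le L}\ \Bigl\{A_Q\Bigl(\frac{l\Delta}{L}\Bigr)-A_Q\Bigl(\frac{(l-1)\Delta}{L}\Bigr)\Bigr\}.
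$$

By (1), each of these finitely many differences, divided by $\Delta$, tends almost surely to $z_Q/L$ as $K\to\infty$. Hence $m_K/\Delta\to C_t/L$, and by (2),

$$
\frac{K-(L-n)m_K}{\Delta}\ \longrightarrow\ r-\Bigl(1-\frac nL\Bigr)C_t<0\qquad\text{almost surely.}
$$

Since $L$ is fixed, Proposition 1 shows that the conditional probability of error given the traffic tends to zero almost surely. By bounded convergence,

$$
\lim_{K\to\infty}\Pr\bigl(t\text{ cannot decode at time }K/r\bigr)=0\qquad\text{for all }0<r<C_t. \tag{3}
$$

#### 2.2.2 Multicast connections

Now let $T$ be a set of sinks, where sink $t$ asks for a rate $R_t$ with $0<R_t\le C_t$. The packets that the nodes send do not depend on which nodes are sinks. So (3) applies to each $t\in T$ in the same run of the scheme, with $r=(1-\varepsilon)R_t$. Adding the $|T|$ probabilities of error, we have proved the coding theorem.

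**Theorem 1** (Lun [10, Theorem 2.1]). *Fix any finite field $\mathbb F_q$, a source $s$ and a set of sinks $T$. Suppose that*

$$
0<R_t\le\min_{Q\in\mathcal Q(s,t)}\ \sum_{\substack{(i,J)\in\mathcal A\\ i\in Q}}\ \sum_{\substack{S\subset J\\ S\not\subset Q}} z_{iJS}\qquad\text{for all }t\in T,
$$

*and let $0<\varepsilon<1$. Then, for all sufficiently large $K$, the scheme of Section 2.1 has the following property with probability at least $1-\varepsilon$: every sink $t\in T$ recovers all $K$ message packets by time $K/((1-\varepsilon)R_t)$.*

*Remark.* The field may be $\mathbb F_2$, the sinks may have different rates, and no speed of convergence is required in (1). The proof also covers the variant in [10] in which a node discards linearly dependent packets. Whether a node knows $y$ depends only on the span of its global encoding vectors, so (a)–(c) still hold.

#### 2.2.3 An example

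A single link shows why the traffic must be fixed before the union bound is taken. Suppose that packets are received according to a Poisson process $A$ of rate $C$. Given the traffic, the sink fails to know a particular $y$ at time $\Delta$ with probability $q^{-A(\Delta)}$. Averaging over the traffic first gives

$$
\mathbb E\bigl[q^{-A(\Delta)}\bigr]=e^{-(1-1/q)C\Delta}.
$$

The sum of this over all non-zero $y$ tends to zero only for rates below $C(1-1/q)/\ln q$, which is about $0.72\,C$ when $q=2$. The loss occurs because a rare shortage of packets is counted once for every $y$.

With the traffic fixed, the sum is at most $q^{K-A(\Delta)}$. This tends to zero almost surely at every rate below $C$.

### 2.A Appendix: Formal argument for the main result

*Proof of Proposition 1.* Fix a non-zero $y\in\mathbb F_q^K$. Let $Q_l$ be the set of nodes that know $y$ at the end of interval $l$, and let $Q_0$ be the set that know it at time 0. By (a),

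$$
s\in Q_0\subset Q_1\subset\dots\subset Q_L .
$$

Call interval $l$ *stalled* if $t\notin Q_{l-1}$ and $Q_l=Q_{l-1}$.

Condition on all coefficients drawn before interval $l$. They determine $Q_{l-1}$ and which earlier intervals are stalled. If $t\in Q_{l-1}$, then interval $l$ is not stalled. Otherwise $Q_{l-1}$ is a cut, so at least $m$ packets cross it during the interval.

Each of these packets is sent by a node that knows $y$ and is received by a node outside $Q_{l-1}$. The interval can therefore be stalled only if all of them have $\gamma\cdot y=0$. Applying (c) to the packets in order, we see that this has conditional probability at most $q^{-m}$. By successive conditioning, any $L-n$ specified intervals are all stalled with probability at most $q^{-(L-n)m}$.

Suppose that $t\notin Q_L$. Then every interval that is not stalled adds a node to the set, so at least $L-n$ intervals are stalled. There are at most $2^L$ ways to specify $L-n$ intervals, so

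$$
\Pr(t\text{ does not know }y\text{ at time }\Delta)\le 2^Lq^{-(L-n)m}.
$$

By (b), summing over the fewer than $q^K$ non-zero vectors $y$ gives the proposition. $\blacksquare$

## 3 Conclusion

The minimum cut governs random linear coding for a direct reason. A sink fails only if some vector $y$ stays confined behind a growing sequence of cuts. In all but a bounded number of intervals, every packet that crosses the current cut must then be orthogonal to $y$, and each such packet costs a factor $1/q$ in probability. Below capacity, these factors outweigh the $q^K$ choices of $y$.

We have dealt only with the coding theorem. The Poisson error exponents and the finite-memory schemes of [10] are separate results. Finite memory in particular calls for further ideas, such as those of [7, 8], because a node may then cease to know a vector and fact (a) fails.
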